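\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\XpN}{X^{\{N\}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}

\title[Auslander criterion for flatness over a normal base]{Geometric Auslander criterion for flatness\\ over a normal base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a normal base of dimension $n$, openness of a morphism can be read off from its $n$-fold fibred power. We show that flatness cannot, nor from any fibred power depending only on $n$, even for finite morphisms between normal varieties. Over the cone on the rational normal curve of degree $q$, we prove a flatness criterion for arbitrary morphisms of finite type, with the optimal exponent $\lceil q/2\rceil+1$.
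\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note determines whether the geometric form of Auslander's flatness criterion extends from smooth to normal targets. We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible and reduced.

Let $\vp:X\to Y$ be a morphism of finite type to a variety of dimension $n$, and let $\XpN$ be its $N$-fold fibred power. A component of $\XpN$, isolated or embedded, is \emph{vertical} if it does not dominate $Y$. For $X=\Spec A$ and $Y=\Spec R$, absence of vertical components means that $A^{\otimes N}$ is a torsion-free $R$-module. (Tensor powers of $R$-modules are taken over $R$.)

When $Y$ is smooth, $\vp$ is flat exactly when $X^{\{n\}}$ has no vertical component \cite{ABM1,AI}. Adamus, Bierstone and Milman \cite{ABM2} proved that $\vp$ is open exactly when $X^{\{n\}}$ has no \emph{isolated} vertical component, and for this they needed only that $Y$ be normal. They point out that the flatness criterion was not known in the same generality. Our main result shows that it is false there, and that no larger exponent depending on $n$ repairs it.

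\begin{theorem}
\label{thm:main}
Let $n\geq2$ and $d\geq2$. There is a finite surjective morphism $\vp:X\to Y$ of degree $d$ between normal affine varieties of dimension $n$, with $Y$ Gorenstein and $X$ Cohen--Macaulay, such that $\vp$ is not flat, but $\XpN$ is reduced and has no vertical component for every $N<d$.
\end{theorem}

The range $N<d$ cannot be enlarged (Remark~\ref{rem:sharp}).

The exponent in a flatness criterion must therefore depend on the singularities of the base. Define the \emph{Auslander exponent} $a(Y)$ to be the least $N\geq1$ such that every morphism $X\to Y$ of finite type with no vertical component in $\XpN$ is flat, and put $a(Y)=\infty$ if there is no such $N$. We compute it for an infinite family of normal singularities.

\begin{theorem}
\label{thm:cone}
Let $Y$ be the cone over the rational normal curve of degree $q\geq2$, and let $N=\lceil q/2\rceil+1$. A morphism $X\to Y$ of finite type is flat if and only if $\XpN$ has no vertical component. No smaller exponent has this property, even for finite morphisms from varieties. Thus $a(Y)=\lceil q/2\rceil+1$.
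\end{theorem}

Large exponents are not confined to special examples, and they are not controlled by the embedding dimension either.

\begin{theorem}
\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Let $Z$ be a normal projective variety of dimension $n-1\geq1$, and $L$ an ample line bundle on $Z$. Put $Y_q=\Spec\bigoplus_{j\geq0}H^0(Z,L^{qj})$, and let $e_q$ be its embedding dimension at the vertex. Then
\[
\liminf_{q\to\infty}\ a(Y_q)/e_q\ \geq\ n^{1-n}\,.
\]
For $(Z,L)=(\PP^{n-1},\OO(1))$ and every $q\geq1$, we have $a(Y_q)\geq\binom{\lceil q/n\rceil+n-1}{n-1}$.
\item If $Y$ is a normal surface which is not Gorenstein, then $a(Y)\geq3$.
\item For every $t\geq1$ there is an irreducible curve $Y\subset\A^3$ with $a(Y)\geq t+2$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:example}
The smallest example is suitable for a computer check. Let $R$ be the ring $k[y_0,\dots,y_3]$ modulo the $2\times2$ minors of
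\[
\begin{pmatrix}y_0&y_1\\ y_1&y_2\\ y_2&y_3\end{pmatrix},
\]
so that $\Spec R$ is the cone over the twisted cubic. The cokernel $M$ of this matrix over $R$ is not flat, yet $M$ and $M\otimes_RM$ are torsion-free (Proposition~\ref{prop:cone}).
\end{remark}

\begin{remark}
\label{rem:open}
In all our examples the base changes with the exponent. We do not decide whether $a(Y)$ is finite for every fixed normal variety $Y$. The corresponding problem for finite modules over a local domain is Question~2.12 of Celikbas, Iyengar, Piepmeyer and Wiegand \cite{CIPW}. Our results show that a bound answering their question cannot be a function of the dimension and the embedding dimension alone.
\end{remark}

\section{Criteria for flatness}
\label{sec:criteria}

Auslander \cite{Au} and Lichtenbaum \cite{Li} proved that a finite module over a regular local ring of dimension $n>0$ is free if its $n$-fold tensor power is torsion-free. Vasconcelos \cite{V} conjectured the analogue for algebras of finite type, and proved it for $n=2$. After work of Galligo and Kwieci\'nski \cite{GK}, the conjecture was established for smooth varieties by Adamus, Bierstone and Milman \cite{ABM1} over $\mathbb{C}$, and by Avramov and Iyengar \cite{AI} over any field.

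Over a normal complex base, Kwieci\'nski \cite{K} showed that some fibred power of a non-flat morphism has a vertical component. The known bounds for this power depend on the morphism. Adamus \cite{A} uses the number of generators of Hironaka's flattener, and \cite[Thm.\,2.10]{CIPW} gives the bound $r+1$ for a finite module of rank $r$. Adamus and Seyedinejad \cite{AS} recover the exponent $n$ after pulling the fibred power back to a desingularization of the base.

The closest earlier results concern curves. Huneke and Wiegand proved that a finite module with torsion-free tensor square over an irreducible plane curve is flat \cite[Thm.\,3.1]{HW}, and that this fails over every non-Gorenstein curve \cite[Prop.\,4.7]{HW}. Part (2) of Theorem~\ref{thm:lower} is a two-dimensional analogue of the second result. By the first, the finite morphisms used for part (3) do not exist over plane curves.

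We need three elementary facts. First, if $A$ is an $R$-algebra and $1\leq i\leq N$, then $A^{\otimes i}$ is an $R$-module retract of $A^{\otimes N}$, by multiplication. So if $A^{\otimes N}$ is torsion-free, all lower powers are too. The second fact is contained in \cite[Prop.\,2.2 and Lemma 2.9]{CIPW}.

\begin{lemma}
\label{lem:wedge}
Let $R$ be a domain, $\mm$ a maximal ideal, and $F$ an $R$-module. Suppose that $\sum_{i=1}^gr_iu_i=0$, where the $r_i\in R$ are not all zero and the $u_i\in F$ are linearly independent in $F/\mm F$. Then $F^{\otimes g}$ has nonzero torsion.
\end{lemma}

\begin{proof}
The element $\sum_{\sigma}\mathrm{sgn}(\sigma)\,u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(g)}$ is multilinear and alternating in the $u_i$, so every $r_i$ kills it. Its image in $(F/\mm F)^{\otimes g}$ is nonzero.
\end{proof}

The third fact converts modules into morphisms.

\begin{lemma}
\label{lem:algebra}
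Let $Y=\Spec R$ be a variety of positive dimension. Let $M$ be a finite non-flat $R$-module such that $M^{\otimes i}$ is torsion-free for $1\leq i\leq N$. Then there is a finite non-flat morphism from a variety $X$ onto $Y$ such that $\XpN$ has no vertical component. In particular, $a(Y)>N$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $R$, and $r$ the rank of $M$. Choose a field extension $K'/K$ of degree $r+1$, for instance by adjoining a root of a uniformizer of a discrete valuation. Identify $M\otimes_RK$ with a complement of $K$ in $K'$. There is a nonzero $f\in R$ with $fM\cdot M\subset R+M$. Then $A:=R+fM$ is a subring of $K'$, isomorphic to $R\oplus M$ as a module. The module $A^{\otimes N}$ is a direct sum of copies of the $M^{\otimes i}$, $0\leq i\leq N$.
\end{proof}

To show that $a(Y)>N$, it suffices to find such a module over one local ring of $Y$. Indeed, the module extends, with the same properties, to a small affine neighbourhood of the point.

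\begin{remark}
\label{rem:sharp}
Let $\Spec A\to\Spec R$ be a finite surjective morphism of varieties of degree $d$, with $R$ normal. The trace gives $A=R\oplus A_0$, where $A_0$ has rank $d-1$. If $A$ is not flat, then at some closed point $A_0$ has $d$ elements that are linearly independent modulo the maximal ideal. They satisfy a nontrivial relation, so $A^{\otimes d}$ has torsion by Lemma~\ref{lem:wedge}. Thus Theorem~\ref{thm:main} is sharp. It also shows that the bound $r+1$ of \cite{CIPW} is attained, for every $r\geq1$, over a normal Gorenstein surface.
\end{remark}

\section{Torsion-free tensor powers over cones}
\label{sec:cones}

Let $Z$ be a projective variety of dimension $n-1\geq1$, and let $H$ be an ample line bundle on $Z$. Write $\mathcal{F}(j)=\mathcal{F}\otimes H^j$ and $R=\bigoplus_{j\geq0}H^0(Z,H^j)$.

Let $G$ be a globally generated line bundle with $d:=h^0(G)\geq2$, and put $V=H^0(G)^*$. The dual of the evaluation map gives an exact sequence of vector bundles
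\begin{equation}
\label{eqn:euler}
0\to G^{-1}\to V\otimes\OO_Z\to E\to0\,.
\end{equation}
Define graded $R$-modules
\[
\Omega=\bigoplus_{j\geq0}H^0(G^{-1}(j))\ \subset\ V\otimes_kR\,,\qquad M=(V\otimes_kR)/\Omega\,.
\]
The module $\Omega$ has rank one and vanishes in degree $0$. Hence $M$ has rank $d-1$ and needs $d$ generators at the vertex. In particular, $M$ is not flat.

\begin{proposition}
\label{prop:cone}
Suppose that
\begin{equation}
\label{eqn:vanishing}
H^{l-1}(Z,G^{-l}(j))=0\qquad\text{for all }j\geq1\text{ and }2\leq l\leq n\,.
\end{equation}
Then $M^{\otimes N}$ is torsion-free for $1\leq N<d$. Consequently, $a(\Spec R)\geq d$.
\end{proposition}

\begin{proof}
Let $C_\bullet$ be the $N$-fold tensor power of the complex $G^{-1}\to V\otimes\OO_Z$, placed in degrees $1$ and $0$. Since \eqref{eqn:euler} splits locally, $C_\bullet$ is a resolution of $E^{\otimes N}$. Each $C_l$ is a direct sum of copies of $G^{-l}$. By right exactness of the tensor product,
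\[
(M^{\otimes N})_j\ =\ \mathrm{coker}\big(H^0(C_1(j))\to H^0(C_0(j))\big)\qquad(j\geq0)\,.
\]
The $R$-module $\bigoplus_jH^0(E^{\otimes N}(j))$ is torsion-free. So it suffices to prove that $(M^{\otimes N})_j\to H^0(E^{\otimes N}(j))$ is injective for every $j\geq0$.

Suppose that $j\geq1$. We use the standard argument with a resolution, as in \cite{GLP}. Let $B_l$ be the image of $C_l\to C_{l-1}$. For $l\geq2$ there is an exact sequence
\[
H^{l-1}(C_l(j))\to H^{l-1}(B_l(j))\to H^l(B_{l+1}(j))\,.
\]
The middle term vanishes for $l>n$, because $\dim Z=n-1$. By \eqref{eqn:vanishing} and descending induction on $l$, we get $H^1(B_2(j))=0$. Therefore $H^0(C_1(j))$ maps onto $H^0(B_1(j))$, which is the kernel of $H^0(C_0(j))\to H^0(E^{\otimes N}(j))$.

For $j=0$, we must show that $V^{\otimes N}\to H^0(E^{\otimes N})$ is injective. The lines $G^{-1}_z\subset V$, $z\in Z$, span $V$, since a section of $G$ that vanishes at every point is zero. Choose points $z_1,\dots,z_d$ whose lines are spanned by the vectors of a basis $e_1,\dots,e_d$ of $V$. The fibre of $E$ at $z_l$ is then $V/ke_l$.

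Let $w\in V^{\otimes N}$ map to zero. Its image in $(V/ke_l)^{\otimes N}$ vanishes, so every monomial $e_{i_1}\otimes\dots\otimes e_{i_N}$ occurring in $w$ has $l\in\{i_1,\dots,i_N\}$. This holds for each of the $d$ values of $l$. Since $N<d$, we conclude that $w=0$.

The last assertion follows from Lemma~\ref{lem:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Choose $s_0\geq1$ such that $L^s$ has no higher cohomology for $s\geq s_0$. For large $q$, take $H=L^q$ and $G=L^s$ with $s=\lfloor(q-s_0)/n\rfloor$. Then $G$ is globally generated and \eqref{eqn:vanishing} holds, so $a(Y_q)\geq h^0(L^s)$. For large $q$ the ring $R$ is generated in degree one, so $e_q=h^0(L^q)$. The ratio $h^0(L^s)/h^0(L^q)$ tends to $n^{1-n}$.

On $\PP^{n-1}$, take $s=\lceil q/n\rceil$. Only $l=n$ matters in \eqref{eqn:vanishing}, and that group vanishes because $jq-ns\geq1-n$.
\end{proof}

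For $n=2$, $q=3$ and $s=2$, the module $M$ is the one in Remark~\ref{rem:example}.

To make the source normal as well, we use a theorem of Deopurkar and Patel \cite[Thm.\,1.1]{DP}: \emph{if $\mathcal{F}$ is a vector bundle on a smooth projective curve $Z$ over $k$, and $L$ is a line bundle of sufficiently large degree, then there are a smooth connected projective curve $Z'$ and a finite morphism $\pi:Z'\to Z$ with $\pi_*\OO_{Z'}\cong\OO_Z\oplus(\mathcal{F}\otimes L)^\vee$.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $n=2$, since we can then multiply $X$ and $Y$ by $\A^{n-2}$. Let $Z$ be an elliptic curve. Take $G$ of degree $d$ and $H$ of degree $2d+1$. Then $G$ is globally generated with $h^0(G)=d$. Condition \eqref{eqn:vanishing} holds because $G^{-2}(j)$ has positive degree for $j\geq1$. The ring $R$ is normal, and it is Gorenstein because the canonical bundle of $Z$ is trivial.

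We claim that
\begin{equation}
\label{eqn:saturated}
M\ =\ \bigoplus_{j\in\Z}H^0(E(j))\,.
\end{equation}
In degrees $j\geq1$, this follows from \eqref{eqn:euler} and $H^1(G^{-1}(j))=0$. In degree $0$, we need injectivity of $H^1(G^{-1})\to V\otimes H^1(\OO_Z)$. This map is Serre dual to the identity map $V^*\to H^0(G)$.

For negative degrees, note that $E$ is globally generated of degree $d$. Its quotient bundles have nonnegative degree, so its line subbundles have degree at most $d<\deg H$. Thus $H^0(E(j))=0$ for $j<0$, and \eqref{eqn:saturated} is proved.

Apply the theorem of Deopurkar and Patel to $\mathcal{F}=E^\vee$ and $L=H^m$, with $m$ large. We obtain a cover $\pi:Z'\to Z$ of degree $d$ with $\pi_*\OO_{Z'}\cong\OO_Z\oplus E(-m)$. The ring
\[
A\ :=\ \bigoplus_{j\geq0}H^0(Z',\pi^*H^j)
\]
is a normal domain of dimension two, hence Cohen--Macaulay. By the projection formula and \eqref{eqn:saturated}, $A\cong R\oplus M(-m)$ as an $R$-module. So $A$ is finite of rank $d$ and is not flat.

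By Proposition~\ref{prop:cone}, $A^{\otimes N}$ is torsion-free for $N<d$. It therefore embeds in its generic fibre over $R$. That fibre is a tensor power of a separable field extension, so $A^{\otimes N}$ is reduced.
\end{proof}

\section{Zero-divisors in tensor powers over a normal surface}
\label{sec:surfaces}

Over a normal surface, the torsion in a tensor square is computed by top local cohomology. The modules in the following lemma need not be finitely generated.

\begin{lemma}
\label{lem:square}
Let $R$ be a normal Noetherian domain and $\mm$ a maximal ideal of height two. Let $0\to\Omega\to P\to F\to0$ be an exact sequence of $R$-modules, where $P$ is free, and $F$ is torsion-free and flat away from $\mm$. Then the torsion submodule of $F\otimes_RF$ is isomorphic to the kernel of
\begin{equation}
\label{eqn:square}
H^2_\mm(\Omega\otimes_R\Omega)\ \to\ H^2_\mm(\Omega\otimes_RP)\oplus H^2_\mm(P\otimes_R\Omega)\,.
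\end{equation}
\end{lemma}

\begin{proof}
Put $Q=(\Omega\otimes P)\oplus(P\otimes\Omega)$. Let $\Sigma$ and $\Lambda$ be the image and the kernel of the natural map $Q\to P\otimes P$. Then $F\otimes F=(P\otimes P)/\Sigma$. Since $F\otimes F$ is flat away from $\mm$, its torsion submodule is $H^0_\mm(F\otimes F)$.

The ring $R_\mm$ has depth two. Hence $H^0_\mm(F\otimes F)\cong H^1_\mm(\Sigma)$. Likewise $H^1_\mm(\Omega)\cong H^0_\mm(F)=0$, so that $H^1_\mm(Q)=0$. It follows that $H^1_\mm(\Sigma)$ is the kernel of $H^2_\mm(\Lambda)\to H^2_\mm(Q)$.

The map $\Omega\otimes\Omega\to\Lambda$, $u\mapsto(u,-u)$, is an isomorphism wherever $F$ is flat. Its kernel and cokernel are thus supported at $\mm$, and it induces an isomorphism on $H^2_\mm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Let $(R,\mm)$ be a non-Gorenstein local ring of $Y$, with canonical module $\omega$. Write ${}^*$ for $\Hom_R(-,R)$. Choose a finite free module $P$ and a map $\omega\to P$ such that $P^*\to\omega^*$ is surjective, and let $M$ be its cokernel.

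Away from $\mm$, the module $\omega$ is invertible and $\omega\to P$ is locally a split injection. Hence $\omega\to P$ is injective, and $M$ is locally free away from $\mm$. Since $\omega$ and $P$ have depth two, $M$ has positive depth and is torsion-free. It is not free, because $\omega$ is not.

By local duality, the map $H^2_\mm(\omega\otimes\omega)\to H^2_\mm(P\otimes\omega)$ is the Matlis dual of
\[
\Hom(P\otimes\omega,\omega)\ \to\ \Hom(\omega\otimes\omega,\omega)\,.
\]
As $\Hom(\omega,\omega)=R$, the latter is the surjection $P^*\to\omega^*$. So \eqref{eqn:square} is injective, and $M\otimes M$ is torsion-free. Now apply Lemma~\ref{lem:algebra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Tensor powers of a flat module are torsion-free. That no smaller exponent works follows from Proposition~\ref{prop:cone} and Lemma~\ref{lem:algebra}, with $Z=\PP^1$, $H=\OO(q)$ and $G=\OO(\lceil q/2\rceil)$. It remains to prove that an algebra of finite type with torsion-free $N$-fold tensor power is flat.

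Let $S=k[x,y]$, let $S_j$ be the space of forms of degree $j$, and let $\nn=(x,y)$. Then $Y=\Spec R$ with $R=\bigoplus_jS_{qj}$. The ideal of the vertex is $\mm=S_qR$, and $\mm S=\nn^q$. For an $R$-module $F$, the module $F\otimes_RS$ is graded by the degree in $S$ modulo $q$. We call this degree the \emph{weight}. The part of weight zero is $F$.

Let $A$ be an $R$-algebra of finite type. Suppose that $A^{\otimes N}$ is torsion-free and that $A$ is not flat. Then $A^{\otimes i}$ is torsion-free for all $i\leq N$. Since $N\geq2$, the criterion over a smooth base \cite{AI} shows that $A$ is flat away from $\mm$.

Write $A=P/\Omega$, where $P$ is a polynomial ring over $R$. Put $P'=P\otimes_RS$, and let $\Omega'\subset P'$ be the inverse image of the $S$-torsion submodule of $A\otimes_RS$. The submodule $\Omega'$ is graded by weight, and its part of weight zero is $\Omega$. The map $\Omega\otimes_RS\to\Omega'$ is an isomorphism away from $\nn$.

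The quotient $P'/\Omega'$ embeds in a vector space over $k(x,y)$. Since $S$ has global dimension two, this quotient has flat dimension at most one. Hence \emph{$\Omega'$ is a flat $S$-module}.

\smallskip
\noindent\emph{Step 1. There is an element $w\in\Omega'\cap\nn P'$ that does not lie in $\nn\Omega'$.}

Suppose instead that $\Omega'\cap\nn P'=\nn\Omega'$. Elements of $P'$ of nonzero weight lie in $\nn P'$, so $\Omega'=S\Omega+\nn\Omega'$. Iterating gives $\Omega'=S\Omega+\nn^q\Omega'$. Therefore
\[
\Omega\cap\mm P\ \subset\ \nn\Omega'\ \subset\ \nn\Omega+\mm\Omega'\,.
\]
The right-hand side has $\mm\Omega$ as its part of weight zero. Thus $\Tor_1^R(k,A)=0$. By the local criterion of flatness \cite[Thm.\,6.8]{Eis}, $A$ is flat at every prime over $\mm$, a contradiction.

We can take $w$ homogeneous, of weight $s$ with $1\leq s\leq q$. Then $w\in S_sP$. We shall be free to change $w$ by any element of $\nn\Omega'$ of weight $s$.

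\smallskip
Let $\mathcal{H}=H^2_\nn(S)$. Its graded piece $\mathcal{H}_{-j}$ is dual to $S_{j-2}$, and in particular is zero for $j\leq1$. For every $S$-module $F$, we have $H^2_\nn(F)=F\otimes_S\mathcal{H}$.

\smallskip
\noindent\emph{Step 2. If $\theta\in\mathcal{H}$ is nonzero and homogeneous, of degree congruent to $-2s$ modulo $q$, then $w\otimes\theta\neq0$ in $P'\otimes_S\mathcal{H}$.}

Maps that are isomorphisms away from $\nn$ induce isomorphisms on $H^2_\nn$. Hence \eqref{eqn:square} is the part of weight zero of the map
\[
\Omega'\otimes_S\Omega'\otimes_S\mathcal{H}\ \to\ (\Omega'\otimes_SP'\otimes_S\mathcal{H})\oplus(P'\otimes_S\Omega'\otimes_S\mathcal{H})\,.
\]
This part is injective by Lemma~\ref{lem:square}, because $A\otimes_RA$ is torsion-free. The element $w\otimes w\otimes\theta$ has weight zero, and it lies in the kernel if $w\otimes\theta=0$ in $P'\otimes_S\mathcal{H}$. So it suffices to show that $w\otimes w\otimes\theta\neq0$.

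Some multiple $\theta_0$ of $\theta$ generates the socle $\mathcal{H}_{-2}\cong k$. Since $\Omega'\otimes_S\Omega'$ is flat, the inclusion of the socle induces an injection
\[
(\Omega'/\nn\Omega')\otimes_k(\Omega'/\nn\Omega')\ \hookrightarrow\ \Omega'\otimes_S\Omega'\otimes_S\mathcal{H}\,.
\]
The class $\bar w$ of $w$ in $\Omega'/\nn\Omega'$ is nonzero, and $\bar w\otimes\bar w$ maps to $w\otimes w\otimes\theta_0$. This proves Step 2.

\smallskip
\noindent\emph{Step 3. We have $2\leq s\leq\lceil q/2\rceil$.}

If $s=1$, choose a nonzero $\theta\in\mathcal{H}_{-2}$. If $2s\geq q+2$, choose a nonzero $\theta\in\mathcal{H}_{q-2s}$. In both cases $S_s\theta=0$ for reasons of degree. Since $w\in S_sP$, this contradicts Step 2.

\smallskip
\noindent\emph{Step 4. There is a relation in $A$ with at most $s+1$ terms, as in Lemma~\ref{lem:wedge}.}

Write
\[
w\ =\ \sum_{i=1}^gf_ip_i+w'\,,\qquad f_i\in S_s\,,\quad p_i\in P\,,\quad w'\in S_{s+q}P\,.
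\]
Among all such expressions, and all permitted changes of $w$, choose one with $g$ as small as possible. The $f_i$ are then linearly independent, so $g\leq s+1$.

The images of the $p_i$ in $A/\mm A$ are linearly independent too. Otherwise one of them, say $p_g$, is a $k$-linear combination of the others modulo $\mm P+\Omega$. Since $f_g\mm P\subset S_{s+q}P$ and $f_g\Omega\subset\nn\Omega'$, substituting for $p_g$ would decrease $g$.

We have $S_{s+q}\mathcal{H}_{-2s}\subset\mathcal{H}_{q-s}=0$. By Step 2, no nonzero element of $\mathcal{H}_{-2s}$ is killed by all the $f_i$. Dually,
\[
\sum_{i=1}^gf_iS_{s-2}\ =\ S_{2s-2}\,.
\]
In particular, $g\geq1$. Multiplying by $S_{q-s+2}$ gives $S_{s+q}=\sum_if_iS_q$. We can therefore absorb $w'$ and write $w=\sum_if_ip_i'$, where $p_i'\equiv p_i$ modulo $\mm P$.

The element $x^{q-s}w$ has weight zero, so it lies in $\Omega$. Hence
\[
\sum_{i=1}^g(x^{q-s}f_i)\,p_i'\ =\ 0\quad\text{in }A\,,
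\]
with nonzero coefficients $x^{q-s}f_i\in R$. By Lemma~\ref{lem:wedge}, $A^{\otimes g}$ has nonzero torsion. But $g\leq s+1\leq N$, and this contradiction completes the proof.
\end{proof}

\section{Torsion-free tensor powers over space curves}
\label{sec:curves}

For Theorem~\ref{thm:lower}(3) we adapt the monomial argument of Proposition~\ref{prop:cone}. The points $z_l$ are replaced by the branches of a curve. The role of the vanishing condition \eqref{eqn:vanishing} is played by the conductor.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(3)]
Put $D=\binom{t+2}{2}$. Choose general vectors $p_1,\dots,p_D\in k^3$. They impose independent conditions on forms of degree $t$, and no nonzero form of degree less than $t$ vanishes at $\binom{t+1}{2}=D-(t+1)$ of them.

Choose distinct $a_1,\dots,a_D\in k$, and put $h=\prod_l(u-a_l)\in k[u]$. Choose polynomials $g_1,g_2,g_3\in k[u]$ without a common zero, such that $(g_1,g_2,g_3)$ takes the value $p_l$ at $a_l$. Let $Y$ be the image of the finite morphism
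\[
(hg_1,hg_2,hg_3):\ \A^1\to\A^3\,.
\]
Let $(R,\mm)$ be the local ring of $Y$ at the origin, and $B$ the semilocal ring of $\A^1$ at the points $a_1,\dots,a_D$. Then $B$ is finite over $R$, and $\mm B=hB$.

The map $\mm^t\to h^tB/h^{t+1}B\cong k^D$ is surjective, by our choice of the $p_l$. By Nakayama's lemma, $\mm^t=h^tB$. Call this ideal $\cc$. We claim:
\begin{equation}
\label{eqn:code}
\begin{gathered}
\text{if $f\in R$ vanishes to order at least $t$ at all}\\
\text{but at most $t+1$ of the points $a_l$, then $f\in\cc$.}
\end{gathered}
\end{equation}
Indeed, suppose that $f\in\mm^j\setminus\mm^{j+1}$ with $j<t$. Modulo $\mm^{j+1}$, the element $f$ is represented by a nonzero form of degree $j$ in the coordinates of $\A^3$. This form vanishes at $D-(t+1)$ of the $p_l$, which is impossible.

Choose $v=(v_1,\dots,v_D)\in B^D$ congruent to the standard basis vector $e_l$ modulo $(u-a_l)^t$, for each $l$. Since $v$ is unimodular, $B^D/Bv$ is a free $B$-module. Put
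\[
M\ =\ R^D/\cc v\,.
\]
This makes sense because $\cc v\subset\cc B^D\subset\mm R^D$. The module $M$ has rank $D-1$ and needs $D$ generators, so it is not free.

Let $1\leq N\leq t+1$. Let $W$ be the $N$-fold tensor power of $B^D$ over $B$. Let $\Sigma\subset W$ be the submodule generated by the pure tensors that have $v$ as one of their factors. The quotient $W/\Sigma$ is the $N$-fold tensor power of $B^D/Bv$ over $B$, so it is free. Since $\cc$ is an ideal of $B$ as well as of $R$,
\[
M^{\otimes N}\ =\ (R^D)^{\otimes N}/\cc\Sigma\,.
\]
It suffices to show that this module embeds in $W/\Sigma$.

Let $w\in(R^D)^{\otimes N}\cap\Sigma$, and let $f\in R$ be the coefficient in $w$ of a monomial $e_{i_1}\otimes\dots\otimes e_{i_N}$. Modulo $(u-a_l)^t$, the module $\Sigma$ is spanned by the monomials that involve $e_l$. Hence $f$ vanishes to order at least $t$ at $a_l$ for every $l\notin\{i_1,\dots,i_N\}$. By \eqref{eqn:code}, $f\in\cc$.

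Thus $w\in\cc W\cap\Sigma$. This intersection equals $\cc\Sigma$, because $\Sigma$ is a direct summand of $W$. So $M^{\otimes N}$ is torsion-free for all $N\leq t+1$, and Lemma~\ref{lem:algebra} gives $a(Y)\geq t+2$.
\end{proof}

\end{document}
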